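\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\EF}{\mathcal{E}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\braket}[3]{\langle #1\vert\,#2\,\vert #3\rangle}
\newcommand{\proof}{\noindent{\bf\em Proof.}}
\newcommand{\qed}{\hspace{\stretch{1}} $\blacksquare$}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Quantum Response at Finite Fields as a Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Avron and Kons: for bounded Hamiltonians, the response at fixed scaled time is analytic in the driving field and, unless constant, has an isolated essential singularity at zero field. The evolved observable obeys one linear equation, $X=I+\tau VX$, where $\tau$ is the inverse field and $V$ is as small as we please in a suitable norm. The Laurent expansion is therefore a geometric series. The proof uses the evolution only at physical values of the field, and its only estimate is the integral of an exponential. We also prove directly their theorem that non-zero Floquet Chern numbers require eigenvalue crossings.
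\end{abstract}

\section{Introduction}

How much analysis does it take to exclude a phase transition in the response to a finite electric field? Avron and Kons \cite{AK}, who were studying the breakdown of the Hall effect, excluded it for all bounded Hamiltonians and observables at fixed scaled time. Their main theorem \cite[theorem 3]{AK} says that the response is an entire function of the inverse field $\tau$, and is not a polynomial unless it is constant.

The second assertion is easy, because expectation values are bounded. The work is in the first. In \cite{AK} the evolution $U_\tau$ is continued to complex $\tau$ by the Dyson series \cite{Dyson}, whose convergence is quoted as standard. Written out, that step consists of bounding the $n$-fold time-ordered integrals by $C^n/n!$, summing them, and identifying the sum with the evolution; see \cite{BS}. The adjoint of an analytic function is anti-analytic, so $U_\tau^\dagger$ has to be continued separately, by a second series. The two continuations are then multiplied.

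One can also expand the observable in nested commutators. This goes back to Kubo \cite{Kubo}, and Bru and de Siqueira Pedra \cite{BP} use such expansions for the response of interacting lattice fermions. Or one can use the fact that Volterra operators have spectral radius zero, as in \cite[section 2.3]{CMP}. In their usual form, both routes again pass through a factorial bound on iterated integrals.

Here we run the observable backwards from the time of measurement, which gives a single equation that is linear in $\tau$. We then estimate {\em one} integration, in an exponentially weighted norm. No time-ordered integral has to be bounded and no evolution at complex $\tau$ is constructed. There is no adjoint to continue, no product to take, and no need to check that a series solves an equation.

The tools are classical. The weighted norm is due to Bielecki \cite{Bielecki}, who introduced it to prove global existence for differential equations; see the survey \cite{Cord}. The backward Heisenberg equation is standard, and the final step, which excludes a pole by boundedness, is that of \cite{AK}. The Laurent coefficients are unique, so they agree with those of the expansions above. What we offer is a more economical proof of a theorem whose original proof was already short.

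In section \ref{sec:setting} we fix the setting. Section \ref{sec:main} contains the theorem and its complete proof. In section \ref{sec:charge} we apply it to the transported charge. In section \ref{sec:floquet}, which is independent of the rest, we prove the other theorem of \cite{AK}, on Floquet crossings.

\section{The Field as an Inverse Time}\label{sec:setting}

A vector potential that varies on the time scale $\tau$ produces a field of strength $\EF=1/\tau$, in units where $e=\hbar=1$. We measure time in units of $\tau$, fix the scaled time of observation $s>0$, and write $H(r)$ for $H(\vec A(r))$. We assume that $H(r)$ is self-adjoint and that $\norm{H(r)}\le h$ for $0\le r\le s$.\footnote{Strong measurability in $r$ is all the regularity needed. Differential equations are then read in integrated form, for which the product rule remains valid, and operators are integrated vector by vector.} For $\tau>0$ the evolution is the unitary solution of
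\begin{equation}\label{eq:schrod}
 \rmi\,\dot U_\tau(r)=\tau H(r)\,U_\tau(r)\:,\qquad U_\tau(0)=1\:.
\end{equation}
Given a bounded operator $I$ and a unit vector $\psi$, both independent of $\tau$, the response is
\begin{equation}\label{eq:response}
 \langle I\rangle(\EF,s)=\braket{\psi}{U_\tau^\dagger(s)\,I\,U_\tau(s)}{\psi}\:.
\end{equation}
We assume nothing about the dependence of $U_\tau$ on $\tau$, not even continuity.

\section{Analyticity from a Geometric Series}\label{sec:main}

\begin{thm}[Avron and Kons]\label{thm:main}
The response extends to an analytic function of $\EF\in\mathbb{C}\setminus\{0\}$, given by
\begin{equation}\label{eq:laurent}
 \langle I\rangle(\EF,s)=\sum_{n=0}^\infty\frac{a_n(s)}{\EF^n}\:.
\end{equation}
Either it is constant in $\EF$, or infinitely many $a_n(s)$ are non-zero and $\EF=0$ is an isolated essential singularity.
\end{thm}

\proof\ Fix $\tau>0$ and put $X(r)=U_\tau(r)\,U_\tau^\dagger(s)\,I\,U_\tau(s)\,U_\tau^\dagger(r)$. Then $X(s)=I$, and $\dot X=-\rmi\tau[H,X]$ by \eref{eq:schrod}. Hence
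\begin{equation}\label{eq:fixed}
 X=I+\tau VX\:,\qquad (VY)(r)=\rmi\int_r^s[H(u),Y(u)]\,\rmd u\:.
\end{equation}
The linear map $V$ acts on strongly continuous operator functions on $[0,s]$ and does not depend on $\tau$. For $\lambda>0$ let $\norm{Y}_\lambda=\sup_r \rme^{\lambda r}\norm{Y(r)}$. Then
\begin{equation}\label{eq:small}
 \norm{VY}_\lambda\le 2h\norm{Y}_\lambda\,\sup_r\int_r^s\rme^{-\lambda(u-r)}\,\rmd u
 \le\frac{2h}{\lambda}\norm{Y}_\lambda\:.
\end{equation}
Take $\lambda>2h\tau$. Since $\norm{X}_\lambda=\rme^{\lambda s}\norm{I}$ is finite, \eref{eq:fixed} and \eref{eq:small} give
\begin{equation}\label{eq:geometric}
 X-\sum_{n<N}\tau^nV^nI=(\tau V)^NX\longrightarrow0\qquad(N\to\infty)\:.
\end{equation}
Set $r=0$ and take the expectation in $\psi$. This is \eref{eq:laurent}, with coefficients $a_n(s)=\braket{\psi}{(V^nI)(0)}{\psi}$ that depend on neither $\tau$ nor $\lambda$.

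The power series $\sum a_n\tau^n$ thus converges for every $\tau>0$, and so for every complex $\tau$. For $\tau>0$ its sum is bounded by $\norm{I}$, by \eref{eq:response}. If the series terminates, it is a polynomial bounded on a half-line, hence a constant. If it does not, \eref{eq:laurent} has infinitely many negative powers, which is the definition of an essential singularity. \qed

\medskip
Remarks:
\begin{enumerate}
\item The convergence in \eref{eq:geometric} is in operator norm. The expectation in $\psi$ may therefore be replaced by any bounded linear functional, for example a mixed state. Negative $s$ is covered by replacing $H(r)$ with $-H(-r)$.

\item It is enough that $\norm{H(r)}\le h(r)$ with $h$ integrable. With the weight $\exp(\lambda\int_0^rh)$, the same integration gives \eref{eq:small} with the constant $2/\lambda$.

\item The analyticity of $U_\tau$ and $U_\tau^\dagger$, which is the starting point in \cite{AK}, now comes out as a special case. Double the Hilbert space, take the Hamiltonian $0\oplus H$, and let $I$ exchange the two summands. The off-diagonal blocks of $X(0)$ are then $U_\tau(s)$ and $U_\tau^\dagger(s)$.

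\item Little is lost by avoiding factorials. By \eref{eq:small}, $\abs{a_n(s)}\le\norm{I}\rme^{\lambda s}(2h/\lambda)^n$ for every $\lambda>0$. Choosing $\lambda=n/s$ gives
\begin{equation}\label{eq:coeff}
 \abs{a_n(s)}\le\norm{I}\left(\frac{2\rme hs}{n}\right)^n\:,\qquad n\ge1\:.
\end{equation}
For $H=h\sigma_z$, $I=\sigma_x$ and $\sigma_x\psi=\psi$ the response is $\cos(2hs/\EF)$. By Stirling's formula, its even coefficients attain \eref{eq:coeff} up to a factor of order $\sqrt n$.
\end{enumerate}

\section{The Transported Charge}\label{sec:charge}

In the models of the Hall effect treated in \cite{AK}, the Hamiltonian also depends on a flux or Bloch momentum $k$, and the current is $\partial_kH$. Suppose that $H$ and $\partial_kH$ are norm continuous on $[0,s]\times[0,2\pi]$, and let $\psi(k)$ be a measurable family of unit vectors. The charge transported up to scaled time $s$ is
\begin{equation}\label{eq:Q}
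 \fl Q(\tau)=\frac{\tau}{2\pi}\int_0^{2\pi}\rmd k\int_0^s\rmd r\,
 \braket{\psi(k)}{U_\tau^\dagger(r,k)\,\partial_kH(r,k)\,U_\tau(r,k)}{\psi(k)}\:.
\end{equation}

\begin{cor}
$Q$ is analytic in $\EF\neq0$. Either $Q=c/\EF$ for a constant $c$, or $Q$ has an essential singularity at $\EF=0$. The second case holds whenever $Q$ tends to a non-zero Chern number as $\tau\to\infty$.
\end{cor}

\proof\ Expand the integrand by theorem \ref{thm:main}. The bound \eref{eq:coeff} is uniform in $k$ and in $r\le s$, so we may integrate term by term, and $Q/\tau$ is entire. It is bounded for $\tau>0$, so it is either constant or not a polynomial. Finally, $c\tau$ cannot have a finite non-zero limit. \qed

\section{Floquet Bands without Crossings}\label{sec:floquet}

Let $H(s,k)$ be a Hermitian $d\times d$ matrix, smooth and $2\pi$-periodic in both variables. Fix a real $\tau$ and let $F(k)=U_\tau(2\pi,k)$ be the Floquet operator. A Floquet band is the line bundle over the $(s,k)$ torus obtained by evolving a smooth family of eigenlines of $F(k)$ with $U_\tau(s,k)$. Its period in $k$ may a priori be a multiple of $2\pi$.

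The next result is \cite[theorem 6]{AK}. There it is deduced from the vanishing of the total Chern number and from Ferrari's identification of Chern numbers with quasienergy windings \cite{Ferrari}. We need neither, because a global section can be written down. The labelling of quasienergies that we use is the standard one for $SU(d)$; for its use in Floquet theory see \cite{NR,GT}.

\begin{thm}[Avron and Kons]
If the eigenvalues of $F(k)$ are simple for every $k$, then every Floquet band has Chern number zero.
\end{thm}

\proof\ Making $H$ traceless multiplies $U_\tau$ by a phase, which affects neither the bands nor the crossings. We may therefore assume that $\det F=1$. There is then exactly one way to write the eigenvalues as $\rme^{\rmi E_j(k)}$ with
\begin{equation}\label{eq:label}
 E_1<\cdots<E_d<E_1+2\pi\:,\qquad E_1+\cdots+E_d=0\:.
\end{equation}
Indeed, the inequalities select $d$ consecutive points of the set of all quasienergies in $\mathbb{R}$. Their sum lies in $2\pi\mathbb{Z}$, and shifting the selection up by one place adds $2\pi$ to it.

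Simple eigenvalues and their projections are locally smooth in $k$, and \eref{eq:label} persists under small changes of $k$. By uniqueness, each $E_j$ and its eigenline are smooth and $2\pi$-periodic. Parallel transport gives a smooth unit eigenvector with $v(k+2\pi)=\rme^{\rmi\theta}v(k)$ for a constant $\theta$. Multiplying by $\rme^{-\rmi\theta k/2\pi}$, we make $v$ periodic. Since $U_\tau(s+2\pi,k)=U_\tau(s,k)F(k)$, the unit vector
\begin{equation}
 \rme^{-\rmi sE_j(k)/2\pi}\,U_\tau(s,k)\,v(k)
\end{equation}
is periodic in both variables. It spans the band, which is therefore a trivial bundle. \qed

\section{Conclusion}

The response at fixed scaled time is analytic at finite fields because the field enters \eref{eq:fixed} only as a scalar factor in front of $V$, and a change of norm makes $V$ smaller than any given field. Unitarity keeps the response bounded as the field decreases, so a singularity at zero field can only be essential. The argument needs the weight $\rme^{\lambda s}$ to be finite. Like the theorem itself, it says nothing about the limit $s\to\infty$.

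\end{document}
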